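\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathscr C}
\newcommand{\Hd}{H_\diamond}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{\textsc{Sharp conditions for Bernstein--von Mises theorems in time evolution equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution of a semilinear parabolic equation on the $d$-dimensional torus is observed with noise at $N$ random points in space-time, and its initial state is given the prior $\mathcal N(0,\rho_N^2(-\Delta)^{-\gamma})$. For one particular scaling $\rho_N$, the posterior law of the trajectory is known to be asymptotically Gaussian in the supremum norm if $\gamma>2+3d$ and $d\le3$ (reaction-diffusion equations), or if $\gamma>12$ (two-dimensional Navier--Stokes equations). We prove both results, with a rate in Wasserstein distance, for all $\gamma>d/2$, that is, whenever the prior lives on $L^2$. For reaction-diffusion equations the dimension is arbitrary. For the initial state we obtain the optimal range of Sobolev topologies. For compactly supported reaction terms we also determine all bounded scalings for which the theorem is true: they are those with
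$$N^{-1/2}\ll\rho_N^2\ll N^{(\gamma+1)/d-1}.$$
In particular, a prior that does not depend on $N$ is admissible if and only if $\gamma>\max(d/2,d-1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gaussian approximation in Bayesian data assimilation}

Let $\Omega=\R^d/\mathbb Z^d$, and let $u_\theta$ solve a non-linear parabolic equation on $\Omega$ with initial state $\theta$. For an unknown $\theta_0$ we observe $Z^{(N)}=(Y_i,X_i)_{i\le N}$, where
\begin{equation}\label{data}
Y_i=u_{\theta_0}(X_i)+\varepsilon_i .
\end{equation}
The $X_i$ are uniform on $\mathcal X=[0,T]\times\Omega$, the $\varepsilon_i$ are standard Gaussian, and all of them are independent. A Gaussian prior on mean-zero fields,
\begin{equation}\label{prior}
\Pi=\mathcal N\big(0,\rho^2(-\Delta)^{-\gamma}\big),\qquad\rho=\rho_N,
\end{equation}
leads to the posterior measure
\begin{equation}\label{post}
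d\Pi(\theta|Z^{(N)})\propto\exp\Big\{-\frac12\sum_{i=1}^N|Y_i-u_\theta(X_i)|^2\Big\}\,d\Pi(\theta),
\end{equation}
whose mean we call $\tilde\theta_N$. The prior is a measure on $L^2(\Omega)$ exactly when $\gamma>d/2$.

Fix $0<t_{\min}<t_{\max}<\infty$, and give $\CC=C([t_{\min},t_{\max}]\times\Omega)$ the supremum norm. Let $\mu_N$ be the posterior law of $\sqrt N(u_\theta-u_{\tilde\theta_N})$ in $\CC$. Let $\mathcal N_{\theta_0}$ be the centred Gaussian measure whose covariance is the inverse Fisher information, and let $\mu$ be its image in $\CC$ under the flow linearised at $u_{\theta_0}$. Both are constructed in Section \ref{sec:info}. We write $W_B$ for the $1$-Wasserstein distance on a normed space $B$. The Bernstein--von Mises property studied here is
\begin{equation}\label{bvm}
W_\CC(\mu_N,\mu)\to0\ \text{ in probability},\qquad
\sqrt N(u_{\tilde\theta_N}-u_{\theta_0})\to^d\mu\ \text{ in }\CC .
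\end{equation}
It is the basis for using posterior credible bands of width $1/\sqrt N$ as confidence bands. Its counterpart for the initial state is
\begin{equation}\label{bvm0}
\begin{gathered}
W_{H^{-a}}\big(\Law(\sqrt N(\theta-\tilde\theta_N)|Z^{(N)}),\mathcal N_{\theta_0}\big)\to0\ \text{ in probability},\\
\sqrt N(\tilde\theta_N-\theta_0)\to^d\mathcal N_{\theta_0}\ \text{ in }H^{-a}.
\end{gathered}
\end{equation}
The use of negative Sobolev spaces in such statements goes back to Castillo and Nickl \cite{CN13}.

Property (\ref{bvm}) was discovered by Nickl \cite[Theorem 1]{N24} for the equation
\begin{equation}\label{rd}
\partial_tu=\Delta u+f(u),\qquad u(0)=\theta,
\end{equation}
and the scaling, taken from \cite{MNP21},
\begin{equation}\label{scaling}
\rho_N=N^{-d/(4\gamma+2d)}.
\end{equation}
His hypotheses are that $f\in C_c^\infty(\R)$, $d\le3$, $\theta_0$ is smooth, and $\gamma>2+3d$ is an integer. He also obtains (\ref{bvm0}) for $a>3d+2$. Konen and Nickl \cite{KN25} prove (\ref{bvm}) for the two-dimensional Navier--Stokes equations, with the same scaling, smooth $\theta_0$ and $\gamma>12$. They suggest that $\gamma\ge3$ should be necessary and probably sufficient. Konen \cite{K26} inverts the information operator in a general class of models and shows that these limits are efficient. Related theorems for probabilistic PDE solvers are in \cite{GW26}.

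\subsection{Main results for reaction-diffusion and Navier--Stokes equations}

Write $\Hd^s$ for the mean-zero elements of the Sobolev space $H^s(\Omega)$. Besides (\ref{rd}) we consider, for $d=2$,
\begin{equation}\label{ns}
\partial_tu=\nu\Delta u-\mathsf P\,\nabla\cdot(u\otimes u)+f_0,\qquad u(0)=\theta .
\end{equation}
Here $\nu>0$, $\mathsf P$ is the Leray projector, and $f_0$ is a smooth, mean-zero, divergence-free field on $\Omega$. For (\ref{ns}), the spaces $\Hd^s$ and the prior are restricted to divergence-free fields.

\begin{theorem}\label{thm:main}
Consider either (\ref{rd}) in any dimension $d\ge1$, with a smooth $f$ such that $zf(z)\le C(1+z^2)$ on $\R$, or (\ref{ns}) with $d=2$. Let $\gamma>d/2$ be real, let $\rho_N$ be given by (\ref{scaling}), and let $\theta_0\in\Hd^\gamma$. Then (\ref{bvm}) holds, and
$$W_\CC(\mu_N,\mu)=\OP\big(N^{-\frac{2\gamma-d}{4\gamma+2d}}\big).$$
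If $\theta_0\in\Hd^{2\gamma+1}$, then (\ref{bvm0}) holds for every $a>1+d/2$.
\end{theorem}

The range of $\gamma$ contains every prior (\ref{prior}) that lives on $L^2$. The range of $a$ is optimal, because $\mathcal N_{\theta_0}$ gives no mass to $H^{-1-d/2}$. The condition on $f$ admits the Allen--Cahn term $f(z)=z-z^3$. For Navier--Stokes the theorem needs only $\gamma>1$, so the condition $\gamma\ge3$ proposed in \cite{KN25} is sufficient but not necessary.

Our second theorem decides which other scalings can be used.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $\gamma>d/2$, and let $\rho_N\ge N^{-1/2}$ be a bounded sequence. For equation (\ref{rd}), the following are equivalent.
\begin{enumerate}
\item[a)] Property (\ref{bvm}) holds for all $f\in C_c^\infty(\R)$ and all $\theta_0\in\Hd^\gamma$.
\item[b)] Property (\ref{bvm}) holds for all $f\in C_c^\infty(\R)$ and all smooth mean-zero $\theta_0$.
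\item[c)] $\sqrt N\rho_N^2\to\infty$ and $\rho_N^2=o(N^{(\gamma+1)/d-1})$.
\end{enumerate}
For constant $\rho_N$, these statements hold if and only if $\gamma>d-1$.
\end{theorem}

To interpret c), let $K=(N\rho^2)^{1/(2\gamma+2)}$. The data dominate the prior at frequencies below $K$, so the posterior has effective dimension $K^d$. The first half of c) says that the shrinkage bias is negligible; see \cite{C12} for this obstruction in other Gaussian process models. The second half says that $(K^d)^2=o(N)$. If it fails, the reaction term can turn the high-frequency fluctuations of the posterior into a systematic error of order $K^d/N$ in the trajectory. For the role of effective dimension, and of the threshold ``dimension squared $\ll N$'', in high-dimensional Laplace approximation, see \cite{S22,Ka23}.

The proofs in \cite{N24,KN25} expand the likelihood uniformly over a neighbourhood of $\theta_0$, and this is the main source of their conditions on $\gamma$. We replace that step by three arguments.
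\begin{itemize}
\item The linearisation error of the flow is quadratic in the $H^{-1}$-norm of the perturbation, which is the norm controlled by the data.
\item Stein's method reduces the Gaussian approximation to the \emph{posterior average} of a remainder in the score. We use the generator form of the method \cite{B90}. Rosa \cite{R26} has recently used Stein's method to prove quantitative semiparametric Bernstein--von Mises theorems.
\item That average is bounded through the relative entropy of the posterior with respect to a non-random Gaussian measure, by the change of measure familiar from PAC-Bayesian analysis \cite{A21}.
\end{itemize}
The overall plan of working in a weak norm for $\theta$ and then applying parabolic smoothing is that of \cite{N24}.

\subsection{Notation and preliminaries}

The symbols $\mathbb P$, $\E$ and $\OP$ refer to the law of the data (\ref{data}). We write $Py$ for the average of a function $y$ over $\mathcal X$, and
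$$P_Ny=\frac1N\sum_iy(X_i),\qquad P_N[\varepsilon\cdot y]=\frac1N\sum_i\varepsilon_i\cdot y(X_i).$$
The $L^2(\Omega)$ pairing is $\langle\cdot,\cdot\rangle$, and $\Lambda=-\Delta$. Constants in $\lesssim$ and $\simeq$ may depend on the equation, the time horizons, the smoothness indices, $\theta_0$ and $\sup_N\rho_N$. They never depend on $N$ or on a running parameter $\theta$. For the theorems of Cameron--Martin and Fernique we refer to \cite[Chapter 2]{GN16}. We use four further standard results.

\smallskip
\emph{Change of measure} (Donsker--Varadhan; see \cite{A21}). If $Q,Q'$ are probability measures with relative entropy $\KL(Q|Q')$, and $G\in L^1(Q)$, then
\begin{equation}\label{dv}
E_QG\le\KL(Q|Q')+\log E_{Q'}e^G,
\end{equation}
with equality if $dQ\propto e^GdQ'$. Suppose that $Q$ and $G$ depend on the data but $Q'$ does not. Fubini's theorem and Markov's inequality then give
\begin{equation}\label{pac}
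\sup_{N,\theta}\E e^{G(\theta)}<\infty\quad\Longrightarrow\quad E_QG\le\KL(Q|Q')+\OP(1).
\end{equation}

\emph{Gaussian comparison.} If $L,L'$ are centred Gaussian vectors in $\R^n$ and $E(L_k-L_l)^2\le E(L'_k-L'_l)^2$ for all $k,l$, then
\begin{equation}\label{sf}
E\log\sum_ke^{L_k}\le E\log\sum_ke^{L'_k}.
\end{equation}
This is the interpolation step in \cite{Ch05}. Along $\sqrt{1-s}\,L+\sqrt s\,L'$, with $L,L'$ independent, the derivative of the expectation is $\frac14\sum_{k,l}E[p_kp_l]\{E(L_k'-L_l')^2-E(L_k-L_l)^2\}$, where the $p_k$ are the normalised exponential weights.

\smallskip
\emph{Matrix Bernstein inequality} \cite[Theorem 1.4]{T12}. If $M_i$ are independent, centred, symmetric $n\times n$ matrices with $\|M_i\|\le R$ and $\|\sum_iEM_i^2\|\le\sigma^2$, then
\begin{equation}\label{mb}
\Pr\Big(\Big\|\sum_iM_i\Big\|\ge x\Big)\le2n\exp\Big(-\frac{x^2/2}{\sigma^2+Rx/3}\Big).
\end{equation}

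\emph{Sobolev calculus} (see \cite[Chapter 3]{Ta91}). For $\beta>d/2$ and smooth $F$,
\begin{align}
\|vy\|_{H^r}&\lesssim\|v\|_{H^\beta}\|y\|_{H^r},&&|r|\le\beta,\label{mult}\\
\|F(y)\|_{H^r}&\le C(r,F,\|y\|_\infty)(1+\|y\|_{H^r}),&&r\ge0.\label{moser}
\end{align}
The first bound follows from the algebra property of $H^\beta$ by duality and interpolation.

\section{Functional Bernstein--von Mises theorems}

\subsection{A general result for semilinear parabolic systems}

We consider $\R^m$-valued solutions of
\begin{equation}\label{pde}
\partial_tu=\Delta u+\mathcal BF(u)+f_0,\qquad u(0)=\theta .
\end{equation}
Here $F:\R^m\to\R^{m'}$ and $f_0:\Omega\to\R^m$ are smooth, and $\mathcal B$ is a Fourier multiplier taking $\R^{m'}$-valued fields to $\R^m$-valued ones. Define
$$Sh(t)=e^{t\Delta}h,\qquad\D y(t)=\int_0^te^{(t-s)\Delta}\mathcal By(s)\,ds,\qquad\D_0y(t)=\int_0^te^{(t-s)\Delta}y(s)\,ds .$$
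By a solution we mean a continuous function $u$ with $u=S\theta+\D F(u)+\D_0f_0$. Put $\bar T=\max(T,t_{\max})$.

Let $(e_j)_{j\ge1}$ be an orthonormal system in $L^2(\Omega,\R^m)$ such that
$$\Lambda e_j=\lambda_je_j,\qquad\lambda_j\simeq j^{2/d},\qquad\sup_j\|e_j\|_\infty<\infty .$$
In the applications it is the real trigonometric basis of the mean-zero fields, or of the divergence-free ones. Let $\Hd^s$ be the completion of its span for the norm $\|h\|_s^2=\sum_j\lambda_j^s\langle h,e_j\rangle^2$, which is equivalent to the $H^s$-norm. Let $\Theta$ be the closure of the span in the supremum norm.

\begin{condition}\label{c:prior}
We have $\gamma>d/2$, the sequence $\rho=\rho_N\ge N^{-1/2}$ is bounded, and $\Pi$ is the law of $\rho\sum_j\lambda_j^{-\gamma/2}\zeta_je_j$ with independent standard normal $\zeta_j$. Moreover $\theta_0\in\Hd^\beta$ for some $d/2<\beta\le2\gamma+1$.
\end{condition}

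The series converges uniformly almost surely, by Kolmogorov's criterion and the It\^o--Nisio theorem. So $\Pi$ is a Gaussian measure on $\Theta$. We use throughout the quantities
\begin{equation}\label{rates}
\begin{gathered}
K=(N\rho^2)^{1/(2\gamma+2)}\ge1,\qquad\alpha=\frac1{N\rho^2}=K^{-2\gamma-2},\qquad b=\min(\beta,\gamma),\\
\delta^2=\frac{K^d}N+K^{-2\beta-2},\qquad r_N=\frac{K^d}{\sqrt N}+\sqrt NK^{-2b-2}\ \ge\ \sqrt N\delta^2 .
\end{gathered}
\end{equation}

\begin{condition}\label{c:pde}
The operator $e^{t\Delta}\mathcal B$ is convolution with a kernel $k_t$ such that $\|k_t\|_{L^1(\Omega)}\lesssim t^{-1/2}$ for $0<t\le\bar T$. In addition, one of the following holds.

\smallskip
A) The function $F$ and each of its derivatives are bounded.

\smallskip
B) For some $q\ge1$ and all $\theta\in\Theta$, a solution exists on $[0,\bar T]$ and satisfies $\|u_\theta\|_\infty\lesssim(1+\|\theta\|_\infty)^q$. Also $\beta\ge\gamma$ and $\rho^2K^d=O(1)$.
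\end{condition}

\begin{theorem}\label{thm:gen}
Assume Conditions \ref{c:prior} and \ref{c:pde}, and that $r_N\to0$.
\begin{enumerate}
\item[i)] Property (\ref{bvm}) holds, with $W_\CC(\mu_N,\mu)=\OP(r_N)$.
\item[ii)] Property (\ref{bvm0}) holds for $a=b+2$, and the Wasserstein distance in it is $\OP(r_N)$.
\item[iii)] If $\beta=2\gamma+1$ and $K^{d+1}=O(\sqrt N)$, then (\ref{bvm0}) holds for every $a>1+d/2$.
\end{enumerate}
\end{theorem}

\begin{remark}[Rough initial states]
In case A) the truth need not lie in the Cameron--Martin space of the prior. For constant $\rho$, the hypotheses of i) reduce to $\gamma>\max(d/2,d-1)$ and $\beta>\max(d/2,(\gamma-1)/2)$.
\end{remark}

\begin{remark}[Scope of the sharpness results]
Theorem \ref{thm:sharp} shows that the hypothesis $r_N\to0$ cannot be weakened when $\beta\ge\gamma$. We do not claim this for $\beta<\gamma$, and we do not claim that $r_N$ is the exact order of the Wasserstein distance. We also leave open whether the additional restrictions on the scaling in B) and iii) are needed. Both are satisfied by (\ref{scaling}) for every $\gamma>d/2$.
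\end{remark}

\subsection{Proof of Theorem \ref{thm:gen}}

We work in case A) until Section \ref{sec:trunc}. Let $\I_\theta$ be the derivative of $\theta\mapsto u_\theta$, and let $\I=\I_{\theta_0}$. All that we need about these maps is in Lemmas \ref{l:lip}--\ref{l:smooth} of Section \ref{sec:pde}, whose proofs are independent of the present section. Write $Q=\Pi(\cdot|Z^{(N)})$ and
$$h=\theta-\theta_0,\qquad w=w_\theta=u_\theta-u_{\theta_0},\qquad L_\theta=NP_N[\varepsilon\cdot w_\theta],\qquad\ell(\theta)=L_\theta-\tfrac N2P_N|w_\theta|^2 .$$
Then $dQ\propto e^\ell d\Pi$. For fixed data $e^\ell$ is bounded, so the posterior moments and relative entropies below are finite.

\subsubsection{Posterior contraction in relative entropy}

Set
$$s_j=P|Se_j|^2=\frac{1-e^{-2T\lambda_j}}{2T\lambda_j}\simeq\lambda_j^{-1},\qquad\nu_j=s_j+\alpha\lambda_j^\gamma .$$
Splitting at $\lambda_j=K^2$ and using $\gamma>d/2$, we find
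\begin{equation}\label{sums}
\frac1{\nu_j}\lesssim\min(\lambda_j,K^2),\qquad\sum_j\frac1{\nu_j}\lesssim K^{d+2},\qquad\sum_j\frac{s_j}{\nu_j}\le\sum_j\log\Big(1+\frac{s_j}{\alpha\lambda_j^\gamma}\Big)\lesssim K^d .
\end{equation}
Let $\theta_K$ be the projection of $\theta_0$ onto the $e_j$ with $\lambda_j\le K^2$, and put $g=\theta-\theta_K$. Since $\beta\le2\gamma+1$,
\begin{equation}\label{approx}
\|\theta_0-\theta_K\|_{-1}+\alpha\|\theta_K\|_{2\gamma+1}\lesssim K^{-\beta-1}\le\delta .
\end{equation}
Let $\Pi_0$ be the translate of $\Pi$ by $\theta_K$. Define a non-random probability measure by
$$dQ_0=z_0^{-1}\exp\{-\tfrac N2P|Sg|^2\}\,d\Pi_0 .$$
Under $Q_0$ the variables $\zeta_j=\sqrt{N\nu_j}\langle g,e_j\rangle$ are independent and standard normal. By (\ref{sums}), (\ref{approx}) and Lemma \ref{l:lip},
\begin{equation}\label{q0}
0\le-\log z_0\lesssim K^d,\qquad NE_{Q_0}P|Sg|^2\lesssim K^d,\qquad E_{Q_0}P|w|^2\lesssim\delta^2 .
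\end{equation}
Note that $N\delta^2\ge K^d\ge1$. The next result does not require $r_N\to0$.

\begin{proposition}\label{p:contr}
We have $\ \KL(Q|Q_0)+NE_Q\|h\|_{-1}^2+NE_QP_N|w|^2=\OP(N\delta^2)$.
\end{proposition}

\begin{proof}
Put $\mathcal E=\KL(Q|Q_0)$ and $\mathcal A=\KL(Q|\Pi_0)+\frac N2E_QP_N|w|^2$. By the definition of $Q_0$,
\begin{equation}\label{chain}
\mathcal E=\KL(Q|\Pi_0)+\tfrac N2E_QP|Sg|^2+\log z_0 .
\end{equation}
We bound each of $\mathcal A$ and $\mathcal E$ in terms of the other.

\smallskip
\textbf{Step 1: The variational inequality.} By the Cameron--Martin formula, $dQ\propto e^Gd\Pi_0$ with $G=\ell-N\alpha\langle g,\Lambda^\gamma\theta_K\rangle$. Hence (\ref{dv}) gives
$$\KL(Q|\Pi_0)-E_QG\le\KL(Q_0|\Pi_0)-E_{Q_0}G .$$
We have $\KL(Q_0|\Pi_0)\le-\log z_0$ and $E_{Q_0}g=0$. By (\ref{q0}), the variable $NE_{Q_0}P_N|w|^2$ has mean $O(N\delta^2)$, and $\bar L=E_{Q_0}L_\theta$ is centred with variance $O(N\delta^2)$. Therefore
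\begin{equation}\label{step1}
\mathcal A\le E_Q(L_\theta-\bar L)-N\alpha E_Q\langle g,\Lambda^\gamma\theta_K\rangle+\OP(N\delta^2).
\end{equation}

\textbf{Step 2: The noise and the shift.} Fix $\eta>0$. Under $Q_0$, the variable $N\alpha\langle g,\Lambda^\gamma\theta_K\rangle$ is centred Gaussian, with variance $\lesssim N\alpha^2\|\theta_K\|^2_{2\gamma+1}\lesssim N\delta^2$. By (\ref{dv}), the second term on the right of (\ref{step1}) is at most $\eta\mathcal E+CN\delta^2/\eta$. The first term is at most $\eta\mathcal E+\eta\Gamma$, where
$$\Gamma=\log E_{Q_0}e^{(L_\theta-\bar L)/\eta}\ge0 .$$

To bound $\Gamma$ we condition on the design. With the kernel $\kappa$ of Lemma \ref{l:lip}, define the quadratic form
$$q_N(g)=P_N\big[|Sg|^2+\kappa*|Sg|^2\big].$$
It is continuous on $\Theta$, and $\E q_N(g)\lesssim P|Sg|^2$. By (\ref{ptw}), the conditional variance of $L_\theta-L_{\theta'}$ is at most $CNq_N(g-g')$. Take the Karhunen--Lo\`eve expansion of $\sqrt Ng$ under $Q_0$ for the Hilbert seminorm $q_N^{1/2}$. For $g,g'$ in a set of full measure it gives
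$$Nq_N(g-g')=\sum_lc_l\big(\omega_l(g)-\omega_l(g')\big)^2,\qquad\sum_lc_l=NE_{Q_0}q_N(g),$$
where $c_l\ge0$ and the $\omega_l$ are independent and standard normal under $Q_0$. With new independent standard normal variables $\omega_l'$, the increments of
$$L'_\theta=\sum_l\sqrt{Cc_l}\,\omega_l'\,\omega_l(g)$$
thus dominate those of $L_\theta$.

Draw $\theta_1,\dots,\theta_n$ independently from $Q_0$. The variables
$$\log\Big(\frac1n\sum_ke^{L_{\theta_k}/\eta}\Big)-\frac1n\sum_kL_{\theta_k}/\eta$$
are non-negative and converge almost surely to $\Gamma$. Apply Fatou's lemma, then (\ref{sf}), and then Jensen's inequality in the $\theta_k$. This gives
$$\E[\Gamma|X_1,\dots,X_N]\le E_{\omega'}\log E_{Q_0}e^{L'_\theta/\eta}=\frac C{2\eta^2}\sum_lc_l .$$
So $\E\Gamma\lesssim K^d/\eta^2$ by (\ref{q0}). For every fixed $\eta>0$ we have shown
\begin{equation}\label{step2}
\mathcal A\le2\eta\mathcal E+\OP(N\delta^2).
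\end{equation}

\textbf{Step 3: Removing the non-linearity.} Let $v=w-Sh=\D[F(u_\theta)-F(u_{\theta_0})]$ and $\bar w=\min(|w|,1)$. Since $F$ is bounded and Lipschitz, $\|v\|_\infty\lesssim1$ and $P|v|^2\lesssim P\bar w^2$. For a small constant $c>0$ and every $\theta$ it follows that
$$Pe^{c|v|^2-\bar w^2}\le1+2cP|v|^2-\tfrac12P\bar w^2\le1 .$$
Apply (\ref{pac}) with $Q'=\Pi_0$ and $G=NP_N[c|v|^2-\bar w^2]$. This gives $cNE_QP_N|v|^2\le2\mathcal A+\OP(1)$. Since $Sg=w-v+S(\theta_0-\theta_K)$, we deduce from (\ref{approx}) that
\begin{equation}\label{step3}
NE_QP_N|Sg|^2\le C\mathcal A+\OP(N\delta^2).
\end{equation}

\textbf{Step 4: Removing the design.} For $x\in\mathcal X$, let $\Xi(x)$ be the $\infty\times m$ matrix with rows $\nu_j^{-1/2}Se_j(x)$. Put $M=(P-P_N)[\Xi\Xi^\top]$, so that
$$N(P-P_N)|Sg|^2=\zeta^\top M\zeta .$$
By (\ref{sums}), $\|\Xi(x)\|^2_{HS}\lesssim K^{d+2}$. Also $P[\Xi\Xi^\top]=\mathrm{diag}(s_j/\nu_j)$ has norm at most one and trace $O(K^d)$. In particular the trace norm of $M$ satisfies $\E\|M\|_{\rm tr}\lesssim K^d$.

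The rows of $\Xi$ with index $j>n$ have squared Hilbert--Schmidt norm $\lesssim Nn^{1-2\gamma/d}$. If $n$ is a large enough power of $N$, deleting them changes $M$ by $o(1)$ in operator norm. For the remaining matrix, (\ref{mb}) applies with $R,\sigma^2\lesssim K^{d+2}/N$. This is at most a constant times a negative power of $N$, because $d+2<2\gamma+2$. Hence $\|M\|\le1/4$ with probability tending to one.

On that event,
$$\log E_{Q_0}e^{\zeta^\top M\zeta}=-\tfrac12\log\det(\mathrm{Id}-2M)\le2\|M\|_{\rm tr},$$
and (\ref{dv}) yields $NE_Q(P-P_N)|Sg|^2\le\mathcal E+2\|M\|_{\rm tr}$. Insert this and (\ref{step3}) into (\ref{chain}), and subtract $\mathcal E/2$. We obtain
$$\mathcal E\le C_0\mathcal A+\OP(N\delta^2)$$
with a non-random constant $C_0$. Taking $\eta=1/(4C_0)$ in (\ref{step2}) gives $\mathcal A+\mathcal E=\OP(N\delta^2)$. The bound for $E_Q\|h\|_{-1}^2$ now follows from (\ref{chain}), (\ref{q0}) and (\ref{approx}).
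\end{proof}

\subsubsection{The regularised information operator and the limiting process}\label{sec:info}

The Fisher information $J$ is defined by $\langle J\phi,\psi\rangle=P[\I\phi\cdot\I\psi]$. By Lemma \ref{l:lip}, $\langle J\phi,\phi\rangle\simeq\|\phi\|_{-1}^2$. So $J:\Hd^{-1}\to\Hd^1$ is an isomorphism (compare \cite{K26}), and $\langle e_j,J^{-1}e_j\rangle\simeq\lambda_j$.

Let $\mathcal N_{\theta_0}$ be the centred Gaussian law with covariance $J^{-1}$. This is the measure used in \cite{N24,KN25}. Its second moment in $\Hd^{-a}$ is comparable to $\sum_j\lambda_j^{1-a}$. Hence it is a Borel measure on $\Hd^{-a}$ if $a>1+d/2$. Otherwise it gives that space mass zero, by the zero-one law and Fernique's theorem. By Lemma \ref{l:smooth}, $\I$ extends continuously to a map $\Hd^{-b-2}\to\CC$, and we define $\mu$ as the image of $\mathcal N_{\theta_0}$ under this map.

We also need the operators
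$$A=J+\alpha\Lambda^\gamma,\qquad A_0=\mathrm{diag}(\nu_j),$$
which are isomorphisms from $\Hd^\gamma$ to $\Hd^{-\gamma}$. Set $\phi_j=A^{-1}e_j$.

\begin{proposition}\label{p:inv}
Let $1\le a\le\beta+2$. Uniformly in $N$,
\begin{equation}\label{inv}
\|A_0A^{-1}\psi\|_a+\|J^{-1}\psi\|_{a-2}\lesssim\|\psi\|_a .
\end{equation}
In particular $\phi_j\in\Hd^{2\gamma}$. Every continuous linear functional $l$ on $\Hd^{2\gamma}$ satisfies
\begin{equation}\label{dualinv}
\sum_j\lambda_j^{-a}l(\phi_j)^2\lesssim\sum_j\lambda_j^{-a}\nu_j^{-2}l(e_j)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=A^{-1}\psi$. From $\|\phi\|_{-1}^2\lesssim\langle\psi,\phi\rangle$ we get $\|\phi\|_{-1}\lesssim\|\psi\|_1$. With $J_0=\mathrm{diag}(s_j)$ we have $A_0\phi=\psi-(J-J_0)\phi$. Lemma \ref{l:info} therefore gives
$$\|\phi\|_{a-2}\lesssim\|A_0\phi\|_a\lesssim\|\psi\|_a+\|\phi\|_{\max(a-3,-1)}$$
whenever the right side is finite. This proves the bound for $A$ when $a\le2$, and then for all $a$ by induction in unit steps. The same argument with $\alpha=0$ treats $J$.

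For a finite sum $\psi=\sum_j\psi_je_j$, expand $A^{-1}\psi$ in the $e_j$. The Cauchy--Schwarz inequality gives
$$\Big|\sum_j\psi_jl(\phi_j)\Big|=|l(A^{-1}\psi)|\le\|A_0A^{-1}\psi\|_a\Big(\sum_j\lambda_j^{-a}\nu_j^{-2}l(e_j)^2\Big)^{1/2}.$$
Taking the supremum over $\|\psi\|_a\le1$ proves (\ref{dualinv}).
\end{proof}

We next compare $A^{-1}$ with $J^{-1}$. For $\psi\in\Hd^1$, completing the square gives
\begin{equation}\label{var}
\langle\psi,(J^{-1}-A^{-1})\psi\rangle=\min_{\phi\in\Hd^\gamma}\big\{P|\I(J^{-1}\psi-\phi)|^2+\alpha\|\phi\|_\gamma^2\big\}\ge0,
\end{equation}
and the minimum is attained at $A^{-1}\psi$. Take $\psi=e_j$. The choice $\phi=0$ bounds (\ref{var}) by $C\lambda_j$. Choosing for $\phi$ the projection of $J^{-1}e_j$ onto the eigenvalues at most $K^2$ bounds it by $CK^{-2b-2}\|J^{-1}e_j\|_b^2\lesssim K^{-2b-2}\lambda_j^{b+2}$. Thus
$$\tau_a^2:=\sum_j\lambda_j^{-a}\langle e_j,(J^{-1}-A^{-1})e_j\rangle\lesssim\sum_j\lambda_j^{1-a}\min(1,\lambda_j/K^2)^{b+1}.$$
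The hypothesis $r_N\to0$ forces $K\to\infty$. We conclude that
\begin{equation}\label{tau}
\tau_a\to0\ \text{ for }a>1+d/2,\qquad\tau_{b+2}^2\lesssim K^{d-2b-2}\le r_N^2 .
\end{equation}
For the last inequality, note that $K^{d-2b-2}$ is the product of the two summands of $r_N$.

\subsubsection{Integration by parts and expansion of the score}

For $\phi\in\Hd^{2\gamma}$, define
\begin{equation}\label{score}
\mathcal S_\phi(\theta)=P_N[(w-\varepsilon)\cdot\I_\theta\phi]+\alpha\langle\theta,\Lambda^\gamma\phi\rangle .
\end{equation}
Let $G\in C^1(\Theta)$, and assume that $G$ and its directional derivative $\partial_\phi G$ grow at most polynomially. Differentiating the Cameron--Martin formula gives $E_\Pi\partial_\phi G=N\alpha E_\Pi[G\langle\theta,\Lambda^\gamma\phi\rangle]$. With $Ge^\ell$ in place of $G$, this becomes
\begin{equation}\label{ibp}
E_Q\,\partial_\phi G=NE_Q[G\,\mathcal S_\phi].
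\end{equation}

We split the score into an affine part and a remainder:
\begin{equation}\label{expand}
\mathcal S_\phi(\theta)=\langle h,A\phi\rangle-P_N[\varepsilon\cdot\I\phi]+\alpha\langle\theta_0,\Lambda^\gamma\phi\rangle+\mathcal R_\theta(\phi),
\end{equation}
where
\begin{align*}
\mathcal R_\theta(\phi)={}&(P_N-P)[w\cdot\I_\theta\phi]-P_N[\varepsilon\cdot(\I_\theta-\I)\phi]\\
&+P[w\cdot(\I_\theta-\I)\phi]+P[(w-\I h)\cdot\I\phi].
\end{align*}

\begin{proposition}\label{p:rem}
Let $1+d/2<a\le\beta+2$ and $\sigma_a^2=\sum_j\lambda_j^{-a}\nu_j^{-2}$. Then
$$E_Q\Big(\sum_j\lambda_j^{-a}\mathcal R_\theta(\phi_j)^2\Big)^{1/2}=\OP(\sigma_a\delta^2).$$
\end{proposition}

\begin{proof}
Fix $\theta$ and $j$, and recall that $\|e_j\|_\infty\lesssim1$. By Lemmas \ref{l:lip} and \ref{l:quad}, the last two terms of $\mathcal R_\theta(e_j)$ are $O(\|h\|_{-1}^2)$.

For the first term put $y=w\cdot\I_\theta e_j$, so that $|y|\lesssim|w|$. The elementary inequality $e^{x-x^2/2}\le1+x+x^2/2$, applied to $x=\pm y(X_i)$, gives the self-normalised bound (compare \cite{BT08})
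$$\E\exp\big\{N|(P_N-P)y|-\tfrac N2P_Ny^2-\tfrac N2Py^2\big\}\le2 .$$
For the second term put $y'=(\I_\theta-\I)e_j$. By Lemma \ref{l:lip}, $\|y'\|_\infty\lesssim1$ and $P|y'|^2\lesssim\|h\|_{-1}^2$. Hence
$$\E e^{N|P_N[\varepsilon\cdot y']|}\le2\big(Pe^{|y'|^2/2}\big)^N\le2e^{CN\|h\|_{-1}^2}.$$
Combining these bounds by the Cauchy--Schwarz inequality, we get
\begin{equation}\label{remj}
|\mathcal R_\theta(e_j)|\le C\big(\|h\|_{-1}^2+P_N|w|^2\big)+\frac2N\xi_j(\theta),
\end{equation}
with random variables $\xi_j(\theta)\ge0$ such that $\E e^{\xi_j(\theta)}\le3$ for all $j$ and $\theta$.

The weights $p_j=\sigma_a^{-2}\lambda_j^{-a}\nu_j^{-2}$ sum to one. Let $\xi=(\sum_jp_j\xi_j^2)^{1/2}$. Since $x\mapsto\cosh\sqrt x$ is convex,
$$\E e^{\xi(\theta)}\le2\sum_jp_j\E\cosh\xi_j(\theta)\le6 .$$
By (\ref{pac}) with $Q'=Q_0$ and Proposition \ref{p:contr}, $E_Q\xi=\OP(N\delta^2)$. Then (\ref{remj}) and Proposition \ref{p:contr} give $E_Q(\sum_jp_j\mathcal R_\theta(e_j)^2)^{1/2}=\OP(\delta^2)$. It remains to apply (\ref{dualinv}) with $l=\mathcal R_\theta$.
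\end{proof}

\subsubsection{Convergence in function space}

For part ii) of the theorem let $a=b+2$. For part iii) it suffices to treat $1+d/2<a\le b+2$. We first check that
\begin{equation}\label{small}
\sqrt N\sigma_a\delta^2+\tau_a\ \text{ is }O(r_N)\text{ in case ii), and }o(1)\text{ in case iii)}.
\end{equation}
For $\tau_a$ this is (\ref{tau}). By (\ref{sums}), $\sigma_{b+2}^2\lesssim\sum_j\lambda_j^{-b}<\infty$, which settles case ii). In case iii),
$$\sigma_a^2/K^2\lesssim\sum_j\lambda_j^{1-a}\min(1,\lambda_j/K^2)\to0,\qquad K\sqrt N\delta^2=\frac{K^{d+1}}{\sqrt N}+\sqrt NK^{-4\gamma-3}=O(1).$$

\textbf{Step 1: A linear centring.} Define
$$\hat\theta=\theta_0+\sum_jP_N[\varepsilon\cdot\I\phi_j]\,e_j-\sum_j\alpha\langle\theta_0,\Lambda^\gamma\phi_j\rangle\,e_j .$$
We have $\alpha\lambda_j^\gamma/\nu_j\lesssim\min(1,\lambda_j/K^2)^{\gamma+1}\le(\lambda_j/K^2)^{b+1}$. By (\ref{dualinv}), the last series therefore has $\Hd^{-a}$-norm at most $CK^{-2b-2}\|\theta_0\|_{2b+2-a}$. In both cases $2b+2-a\le\beta$, so this is $O(r_N/\sqrt N)$.

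By (\ref{var}), $\sqrt N$ times the first series differs by at most $\tau_a$, in $L^2(\mathbb P;\Hd^{-a})$, from
$$\frac1{\sqrt N}\sum_{i=1}^N\sum_j\big(\varepsilon_i\cdot\I J^{-1}e_j(X_i)\big)e_j .$$
The summands indexed by $i$ are i.i.d., centred and square integrable in $\Hd^{-a}$, with covariance $J^{-1}$. The central limit theorem in Hilbert space gives
\begin{equation}\label{clt}
\sqrt N(\hat\theta-\theta_0)\to^d\mathcal N_{\theta_0}\quad\text{in }\Hd^{-a}.
\end{equation}

\textbf{Step 2: Stein's equation.} Let $Z=\sqrt N(\theta-\hat\theta)$, with coordinates $Z_j=\langle Z,e_j\rangle$. By (\ref{expand}),
\begin{equation}\label{scorez}
\mathcal S_{\phi_j}(\theta)=Z_j/\sqrt N+\mathcal R_\theta(\phi_j).
\end{equation}
Fix the data and an integer $n$. Let $Z_{[n]}=(Z_j)_{j\le n}$, $\Sigma=(\langle\phi_j,e_k\rangle)_{j,k\le n}$ and $\vartheta\sim\mathcal N(0,\Sigma)$. Let $G:\R^n\to\R$ be $1$-Lipschitz for $\|\cdot\|_{-a}$. By mollification we may assume that its derivatives of all positive orders are bounded. The function
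$$\Psi(z)=\int_0^\infty\Big(EG\big(e^{-s}z+\sqrt{1-e^{-2s}}\,\vartheta\big)-EG(\vartheta)\Big)\,ds$$
is $1$-Lipschitz for the same norm and has bounded second derivatives. It solves the Ornstein--Uhlenbeck equation
$$z\cdot\nabla\Psi(z)-\mathrm{tr}\big(\Sigma\nabla^2\Psi(z)\big)=G(z)-EG(\vartheta).$$
Apply (\ref{ibp}) to $\theta\mapsto\partial_j\Psi(Z_{[n]})$ in the direction $\phi_j$. Use (\ref{scorez}), divide by $\sqrt N$ and sum over $j\le n$. The result is
$$E_Q\,\mathrm{tr}\big(\Sigma\nabla^2\Psi(Z_{[n]})\big)=E_Q\big[Z_{[n]}\cdot\nabla\Psi(Z_{[n]})\big]+\sqrt NE_Q\sum_{j\le n}\partial_j\Psi(Z_{[n]})\mathcal R_\theta(\phi_j).$$
Since $\sum_j\lambda_j^a(\partial_j\Psi)^2\le1$, we obtain
$$|E_QG(Z_{[n]})-EG(\vartheta)|\le\sqrt NE_Q\Big(\sum_j\lambda_j^{-a}\mathcal R_\theta(\phi_j)^2\Big)^{1/2}.$$
The right side depends on neither $G$ nor $n$. The laws $\Law_Q(Z)$ and $\mathcal N(0,A^{-1})$ have finite first moments in $\Hd^{-a}$, so letting $n\to\infty$ gives the same bound for their Wasserstein distance.

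Adding an independent $\mathcal N(0,J^{-1}-A^{-1})$ variable couples $\mathcal N(0,A^{-1})$ to $\mathcal N_{\theta_0}$ at cost at most $\tau_a$. By Proposition \ref{p:rem},
\begin{equation}\label{wass}
W_{H^{-a}}(\Law_Q(Z),\mathcal N_{\theta_0})=\OP(\sqrt N\sigma_a\delta^2+\tau_a).
\end{equation}
Testing with linear functionals shows that $\sqrt N\|\tilde\theta_N-\hat\theta\|_{-a}=\|E_QZ\|_{-a}$ obeys the same bound. So we may replace $\hat\theta$ by $\tilde\theta_N$ in (\ref{clt}) and (\ref{wass}). In view of (\ref{small}), this proves ii) and iii).

\smallskip
\textbf{Step 3: Trajectories.} By Lemma \ref{l:quad}, Jensen's inequality and Proposition \ref{p:contr},
$$E_Q\|u_\theta-u_{\theta_0}-\I h\|_\CC+\|u_{\tilde\theta_N}-u_{\theta_0}-\I(\tilde\theta_N-\theta_0)\|_\CC\lesssim E_Q\|h\|_{-1}^2=\OP(r_N/\sqrt N).$$
Since $\I:\Hd^{-b-2}\to\CC$ is bounded and linear, part i) follows from part ii). This completes the proof in case A).

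\subsubsection{Unbounded non-linearities}\label{sec:trunc}

Now assume B). As in \cite{MNP21}, the shrinking prior confines the posterior to a bounded set, and there we can truncate $F$. The hypotheses give
$$N\delta^2\lesssim\rho^{-2},\qquad\rho^{-2}\gtrsim N^{d/(2\gamma+2+d)}.$$
Let $\Theta_M=\{\theta\in\Theta:\|\theta\|_\infty\le M\}$. For each $M$, choose $F_M\in C_c^\infty$ equal to $F$ on an open ball that contains the values of all $u_\theta$ with $\theta\in\Theta_{M+1}$. For these $\theta$ the two equations have the same solution.

Under $Q_0$ the covariance of $g$ is dominated by that of $\Pi$, so $E_{Q_0}\|g\|_\infty\lesssim1$. Fix $M_0$ such that $\|\theta_0\|_\infty,\|\theta_K\|_\infty\le M_0/2$ and $Q_0(\|g\|_\infty\le M_0/2)\ge1/2$ for all $N$. Let $Q_1$ be $Q_0$ conditioned on this event. Then $E_{Q_1}g=0$, and so
$$\KL(Q_1|\Pi)\le\log2-\log z_0+\tfrac12\rho^{-2}\|\theta_K\|_\gamma^2\lesssim\rho^{-2}.$$
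By Lemma \ref{l:lip} for $F_{M_0}$, the functions $w$ are uniformly bounded on the support of $Q_1$, and $E_{Q_1}P|w|^2\lesssim\delta^2$. Hence the i.i.d.\ sum $E_{Q_1}\ell$ has mean and variance $O(\rho^{-2})$. By (\ref{dv}) and Chebyshev's inequality, there is a constant $C_1$ such that
$$\int_{\Theta_{M_0}}e^\ell\,d\Pi\ge e^{-C_1\rho^{-2}}$$
with probability tending to one.

On the other hand $\E e^{\ell(\theta)}=1$ for every $\theta$, and Fernique's theorem gives
$$\int_{\Theta_M^c}(1+\|\theta\|_\infty)^q\,d\Pi\lesssim e^{-cM^2\rho^{-2}}.$$
For a large fixed $M\ge M_0$, Markov's inequality therefore yields
$$E_Q\big[(1+\|\theta\|_\infty)^q1_{\Theta_M^c}\big]=\OP(e^{-\rho^{-2}}).$$
The same bound holds for the posterior built from $F_M$.

The two posteriors have the same conditional law on $\Theta_M$. Each of them is thus within Wasserstein distance $\OP(e^{-\rho^{-2}})$ of this conditional law in $\Theta$, and the same is true for the induced laws of the trajectories in $\CC$. In particular the two posterior means are $\OP(e^{-\rho^{-2}})$ apart, and they lie in $\Theta_{M+1}$ with probability tending to one. By Lemma \ref{l:lip} for $F_M$, their trajectories are also $\OP(e^{-\rho^{-2}})$ apart. The law of the data and the operator $\I$ are the same for $F$ and $F_M$, and $\sqrt Ne^{-\rho^{-2}}=o(r_N)$. So case B) follows from case A). \qed

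\subsection{Applications and proof of Theorem \ref{thm:main}}

For the scaling (\ref{scaling}) we have $K^{2\gamma+2}=N^{2\gamma/(2\gamma+d)}$. Hence $K^d\le N^{d/(2\gamma+d)}=\rho^{-2}$, and
$$r_N\le\frac{2\rho^{-2}}{\sqrt N}=2N^{-\frac{2\gamma-d}{4\gamma+2d}}\quad(\beta\ge\gamma),\qquad\sqrt N=K^{(\gamma+1)(1+d/(2\gamma))}\ge K^{d+1}.$$
It remains to check the kernel bound and the growth bound in Condition \ref{c:pde}B). Given the kernel bound, a fixed point argument provides a local solution, which continues for as long as it stays bounded.

\smallskip
\emph{Reaction-diffusion equations.} Here $\mathcal B$ is the identity and $\|k_t\|_{L^1}=1$. The solution is classical for $t>0$ and satisfies $(\partial_t-\Delta)u^2\le2C(1+u^2)$. The maximum principle gives $1+\|u(t)\|_\infty^2\le e^{2Ct}(1+\|\theta\|_\infty^2)$. The same argument covers systems with $z\cdot f(z)\le C(1+|z|^2)$.

\smallskip
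\emph{Navier--Stokes equations.} After rescaling time, (\ref{ns}) has the form (\ref{pde}) with $\mathcal B=-\mathsf P\nabla\cdot$ and $F(u)=\nu^{-1}u\otimes u$. The entries of $e^{t\Delta}\mathcal B$ are linear combinations of the operators
$$\partial_le^{t\Delta}\qquad\text{and}\qquad\partial_i\partial_j\partial_l\Lambda^{-1}e^{t\Delta}=\int_t^\infty\partial_i\partial_j\partial_le^{s\Delta}\,ds .$$
Derivatives of order $n$ of the heat kernel at time $s$ have $L^1$-norm $O(s^{-n/2})$. So $\|k_t\|_{L^1}\lesssim t^{-1/2}$.

Let $B=1+\|\theta\|_\infty$. The fixed point argument gives $\|u(t)\|_\infty\le2B$ for $t\le t_0=cB^{-2}$. A bounded solution belongs to the energy class by (\ref{maxreg}) below, so it is the Leray solution. The energy and enstrophy inequalities on the two-dimensional torus \cite{CF88} read
$$\frac d{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\le C,\qquad\frac d{dt}\|\nabla u\|_{L^2}^2\le C .$$
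They imply $\|u(t)\|_{H^1}^2\lesssim B^2/t\lesssim B^4$ for $t_0\le t\le\bar T$. As $H^1\subset L^8$, we get $\|F(u(t))\|_{L^4}\lesssim B^4$ at all times of existence up to $\bar T$. By (\ref{kr}) below, $\|k_t\|_{L^{4/3}}\lesssim t^{-3/4}$. The integral equation then gives $\|u\|_\infty\lesssim B^4$.

\smallskip
Theorem \ref{thm:main} now follows from Theorem \ref{thm:gen}, with $\beta=\gamma$ and $\beta=2\gamma+1$ respectively. \qed

\subsection{Necessity of the scaling conditions and proof of Theorem \ref{thm:sharp}}

Statement c) says that $\sqrt N\alpha\to0$ and $K^d/\sqrt N\to0$. This is $r_N\to0$ for $\beta=\gamma$, so c) implies a) by Theorem \ref{thm:gen}. Clearly a) implies b). Assume b), and let $(e_j)$ consist of the functions $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$.

\smallskip
\textbf{Step 1: $\sqrt N\alpha\to0$.} Take $f=0$ and $\theta_0=e_1$. The model is linear, and $\tilde\theta_N$ minimises $N^{-1}\sum_i(Y_i-S\theta(X_i))^2+\alpha\|\theta\|_\gamma^2$. Let $\hat A$ be the operator of the quadratic form $P_N(S\theta)^2+\alpha\|\theta\|_\gamma^2$. Given the design, $\langle\tilde\theta_N-\theta_0,e_1\rangle$ is Gaussian with mean
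$$-\alpha\lambda_1^\gamma\langle e_1,\hat A^{-1}e_1\rangle\le-\frac{\alpha\lambda_1^\gamma}{\langle e_1,\hat Ae_1\rangle}\le-\frac{\alpha\lambda_1^\gamma}{2+\lambda_1^\gamma}=:-c\alpha .$$
So $\sqrt N\langle\tilde\theta_N-\theta_0,e_1\rangle\le-c\sqrt N\alpha$ with probability at least $1/2$. Since $\langle u_\theta(t),e_1\rangle=e^{-\lambda_1t}\langle\theta,e_1\rangle$, property (\ref{bvm}) gives this variable a centred normal limit. This forces $\sqrt N\alpha\to0$. In particular $K\to\infty$.

\smallskip
\textbf{Step 2: $K^d/\sqrt N\to0$.} Take $\theta_0=0$ and $f=\chi^2$, where $\chi\in C_c^\infty(\R)$ satisfies $\chi(z)=z$ on $[-1,1]$. Then $u_{\theta_0}=0$ and $\I=S$, so $\mu$ is carried by functions of spatial mean zero. Integrating the equation gives
$$\mathfrak m(\theta):=\int_\Omega u_\theta(t_{\min},x)\,dx=\int_0^{t_{\min}}\!\!\int_\Omega\chi(u_\theta)^2 .$$
The two limits in (\ref{bvm}) together imply that $\sqrt NE_Q\mathfrak m\to0$ in probability. It therefore suffices to prove that, for some $c>0$,
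\begin{equation}\label{lower}
\mathbb P\big(E_Q\mathfrak m\ge cK^d/N\big)\to1 .
\end{equation}

We use a Cram\'er--Rao argument under the posterior. Let $\mathcal J=\{j:K^2/4\le\lambda_j\le K^2\}$ and $n=|\mathcal J|\simeq K^d$. Write $\partial_j$ and $\mathcal S_j$ for $\partial_{e_j}$ and $\mathcal S_{e_j}$. For $j\in\mathcal J$ set
$$G_j(\theta)=K^2\int_0^{K^{-2}}\!\!\int_\Omega\chi(u_\theta)\,e_j .$$
Once $K^{-2}\le\min(T,t_{\min})$, the inequalities of Bessel and Jensen give $\sum_{j\in\mathcal J}G_j^2\le K^2\mathfrak m$.

Let $V=f'(u_\theta)$, and let $R_V$ be the resolvent from Section \ref{sec:flow}. Then
$$\I_\theta e_j-Se_j=R_V\D_0[VSe_j],\qquad\partial_j\I_\theta e_j=R_V\D_0[f''(u_\theta)(\I_\theta e_j)^2].$$
Since $\|\D_0y\|_\infty\le\int_0^T\|y(t)\|_\infty dt$ and $\|Se_j(t)\|_\infty\lesssim e^{-\lambda_jt}$, these identities give in turn
\begin{equation}\label{hf}
\|\I_\theta e_j-Se_j\|_\infty\lesssim\lambda_j^{-1},\qquad\|\partial_j\I_\theta e_j\|_\infty\lesssim\lambda_j^{-1}.
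\end{equation}
Pairing sines with cosines, we find for $t\le K^{-2}$ and large $N$ that
$$\sum_{j\in\mathcal J}e_j\,\I_\theta e_j=\sum_{j\in\mathcal J}e^{-\lambda_jt}+O(nK^{-2})\in[n/3,2n].$$
As $\chi'(z)\ge1-Cz^2$, it follows that
$$\sum_{j\in\mathcal J}\partial_jG_j\ge n\big(\tfrac13-C'K^2Pu_\theta^2\big).$$
By Proposition \ref{p:contr} with $\beta=\gamma$, the variable $K^2E_QPu_\theta^2$ is $\OP(K^{d+2}/N+K^{-2\gamma})$, and so it tends to zero in probability. Thus $E_Q\sum_{j\in\mathcal J}\partial_jG_j\ge n/4$ with probability tending to one.

Next, differentiate (\ref{score}) and use (\ref{hf}). Uniformly in $j\in\mathcal J$,
$$E_Q\partial_j\mathcal S_j\lesssim P_Ne^{-K^2t/2}+K^{-2}\big(1+E_QP_N|w|+P_N|\varepsilon|\big).$$
The right side is at most $CK^{-2}$ with probability tending to one. This follows from Proposition \ref{p:contr} and from Chebyshev's inequality, since $K^2=o(N)$.

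By (\ref{ibp}) we have $E_Q\partial_jG_j=NE_Q[G_j\mathcal S_j]$ and $NE_Q\mathcal S_j^2=E_Q\partial_j\mathcal S_j$. Hence, with probability tending to one,
$$\frac n4\le NE_Q\sum_{j\in\mathcal J}G_j\mathcal S_j\le\big(K^2E_Q\mathfrak m\big)^{1/2}\Big(N\sum_{j\in\mathcal J}E_Q\partial_j\mathcal S_j\Big)^{1/2}\lesssim\big(NnE_Q\mathfrak m\big)^{1/2}.$$
This proves (\ref{lower}), and the theorem. \qed

\begin{remark}
The proof of (\ref{lower}) uses b) only through $K\to\infty$. For constant $\rho$ and $d/2<\gamma<d-1$, it shows that $\sqrt NE_Q\|u_\theta-u_{\theta_0}\|_\CC\to\infty$ in probability in this example. So no other choice of centring restores (\ref{bvm}).
\end{remark}

\section{PDE results}\label{sec:pde}

Throughout this section Condition \ref{c:pde}A) holds. We work on $[0,T']\times\Omega$, where $T'$ is either $T$ or $\bar T$, and $L^p$ refers to this cylinder unless another domain is indicated.

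\subsection{The non-linear flow and its linearisation}\label{sec:flow}

Since $k_t=e^{t\Delta/2}k_{t/2}$, the standard heat kernel bounds give
\begin{equation}\label{kr}
\|k_t\|_{L^r(\Omega)}\lesssim t^{-\frac12-\frac d2(1-\frac1r)},\qquad1\le r\le\infty .
\end{equation}
So $k\in L^r$ whenever $1-1/r<1/(d+2)$, and the same is true of the heat kernel. By Young's inequality,
\begin{equation}\label{young}
\D,\D_0:L^p\to L^{\tilde p}\ \text{ are bounded if }\ 0\le\frac1p-\frac1{\tilde p}\le\frac1{d+3}.
\end{equation}

Let $C_F=\|F'\|_\infty$, and choose $\sigma$ so large that $C_F\|e^{-\sigma t}k\|_{L^1}<1$. The map $u\mapsto S\theta+\D F(u)+\D_0f_0$ is a contraction on the continuous functions for the norm $\|e^{-\sigma t}u\|_\infty$. So $u_\theta$ exists and is unique for every $\theta\in\Theta$.

Write $*$ for space-time convolution, with all functions set to zero for $t<0$. By the choice of $\sigma$, the kernel $\kappa=\sum_{n\ge1}(C_F|k|)^{*n}$ belongs to $L^1$. For every matrix field $V$ with $|V|\le C_F$, the resolvent
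$$R_V=(\mathrm{Id}-\D V)^{-1}=\sum_{n\ge0}(\D V)^n$$
therefore satisfies the pointwise bound
\begin{equation}\label{res}
|R_Vy|\le|y|+\kappa*|y| .
\end{equation}
In particular $R_V$ and its inverse are bounded on every $L^p$, uniformly in $V$. By the implicit function theorem, $\theta\mapsto u_\theta$ is smooth for the supremum norms, with derivative
$$\I_\theta=R_{V_\theta}S,\qquad V_\theta=F'(u_\theta).$$
Thus $U=\I_\theta\phi$ solves $\partial_tU=\Delta U+\mathcal B(V_\theta U)$ with $U(0)=\phi$.

\begin{lemma}\label{l:lip}
Let $\theta,\theta',\phi\in\Theta$, and put $h=\theta-\theta'$ and $w=u_\theta-u_{\theta'}$. Then
\begin{equation}\label{ptw}
|w|^2\lesssim|Sh|^2+\kappa*|Sh|^2\quad\text{pointwise}.
\end{equation}
Moreover,
\begin{gather*}
\|w\|_{L^2}\simeq\|h\|_{-1},\qquad\|\I_\theta\phi\|_{L^2}\simeq\|\phi\|_{-1},\qquad\|w\|_\infty\lesssim\|h\|_\infty,\qquad\|\I_\theta\phi\|_\infty\lesssim\|\phi\|_\infty,\\
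\|(\I_\theta-\I_{\theta'})\phi\|_{L^2}\lesssim\|h\|_{-1}\|\phi\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
We have $w=Sh+\D\bar Vw$ with $\bar V=\int_0^1F'(u_{\theta'}+sw)\,ds$, so $w=R_{\bar V}Sh$. The bound (\ref{ptw}) follows from (\ref{res}) and the Cauchy--Schwarz inequality. The next four bounds follow from the boundedness of $R_V$ and its inverse, together with $\|Sh\|_{L^2}\simeq\|h\|_{-1}$ and $\|Sh\|_\infty\le\|h\|_\infty$. For the last one, use
$$(\I_\theta-\I_{\theta'})\phi=R_{V_\theta}\D\big[(V_\theta-V_{\theta'})\I_{\theta'}\phi\big]$$
and $|V_\theta-V_{\theta'}|\lesssim|w|$.
\end{proof}

To gain regularity at positive times we use time weights. If $y=Sh+\D G$, then
\begin{equation}\label{weight}
t^ny=\D(t^nG)+n\D_0(t^{n-1}y),\qquad n\ge1 .
\end{equation}
Indeed, in each Fourier mode both sides solve the same linear differential equation and vanish at $t=0$.

\begin{lemma}\label{l:quad}
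In the notation of Lemma \ref{l:lip},
$$\|w-\I_{\theta'}h\|_{L^1}+\|w-\I_{\theta'}h\|_\CC\lesssim\|h\|_{-1}^2 .$$
\end{lemma}

\begin{proof}
The function $y=w-\I_{\theta'}h$ solves $y=\D(V_{\theta'}y+G)$, where $G=F(u_\theta)-F(u_{\theta'})-V_{\theta'}w$. Since $|G|\lesssim|w|^2$,
$$\|y\|_{L^1}=\|R_{V_{\theta'}}\D G\|_{L^1}\lesssim\|w\|_{L^2}^2\lesssim\|h\|_{-1}^2 .$$
Let $1/p_n=1-n/(d+3)$ for $0\le n\le d+3$. For $n\ge1$, (\ref{weight}) and (\ref{young}) give
\begin{align*}
\|t^nw\|_{L^{2p_n}}&\lesssim\|t^{n-1}w\|_{L^{2p_{n-1}}},\\
\|t^{2n}y\|_{L^{p_n}}&\lesssim\|t^{2n-2}y\|_{L^{p_{n-1}}}+\|t^{n-1}w\|_{L^{2p_{n-1}}}^2 .
\end{align*}
By induction, $\|t^{2d+6}y\|_\infty\lesssim\|h\|_{-1}^2$. Taking $T'=\bar T$ and $t\ge t_{\min}$ gives the bound in $\CC$.
\end{proof}

\subsection{Sobolev regularity and the information operator}

Let $\theta_0\in\Hd^\beta$ with $\beta>d/2$, and write $V=V_{\theta_0}$ and $R=R_V$. For $r\in\R$ define
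$$\HH^r=L^2([0,T'],H^r),\qquad\YY^r=L^\infty([0,T'],H^r)\cap\HH^{r+1}.$$
On the eigenspace of $\Lambda$ with eigenvalue $\lambda$, the operator $\mathcal B$ has norm $\lesssim(1+\lambda)^{1/2}$. This follows from the kernel bound at $t=\bar T/(1+\lambda)$. Young's inequality in time, applied to each Fourier mode, now shows that
\begin{equation}\label{maxreg}
S:\Hd^r\to\YY^r\qquad\text{and}\qquad\D,\D_0,\D^*:\HH^r\to\YY^r
\end{equation}
are bounded for all $r$. Here $\D^*$ is the $L^2$-adjoint of $\D$. By duality, $S^*:\HH^r\to\Hd^{r+1}$ is bounded.

Suppose that $u_{\theta_0}\in\HH^r$ for some $0\le r\le\beta$. Then $F(u_{\theta_0})\in\HH^r$ by (\ref{moser}), and so $u_{\theta_0}\in\YY^r\subset\HH^{r+1}$ by (\ref{maxreg}). Starting at $r=0$, we reach $u_{\theta_0}\in\YY^\beta$ in finitely many steps. By (\ref{moser}) again, $V\in\YY^\beta$.

\begin{lemma}\label{l:gain}
For $-\beta-1\le r\le\beta$, the operators $\D V$ and $V^\top\D^*$ are bounded from $\HH^r$ to $\HH^{r+1}$. For $|r|\le\beta+1$, the operators $R$ and $R^*$ are bounded on $\HH^r$.
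\end{lemma}

\begin{proof}
We claim that multiplication by $V^\top$ maps $\YY^r$ boundedly into $\HH^{r+1}$. If $|r+1|\le\beta$, this is immediate from (\ref{mult}). If $|r|\le\beta$, the product rule and (\ref{mult}) give
$$\|V^\top y\|_{H^{r+1}}\lesssim\|V\|_{H^{\beta+1}}\|y\|_{H^r}+\|V\|_{H^\beta}\|y\|_{H^{r+1}},$$
and we take $L^2$-norms in time. Since $\beta>1/2$, these two ranges cover $[-\beta-1,\beta]$. With (\ref{maxreg}) this proves the bound for $V^\top\D^*$. The interval is invariant under $r\mapsto-r-1$, so duality gives the bound for $\D V$.

For $0\le r\le\beta+1$, choose an integer $n\ge\beta+1$ and write
$$R=\sum_{l<n}(\D V)^l+(\D V)^nR .$$
As $R$ is bounded on $\HH^0=L^2$, it is bounded on $\HH^r$. The same argument applies to $R^*$, and negative $r$ follow by duality.
\end{proof}

The next lemma compares $J$ with the information $J_0=S^*S=\mathrm{diag}(s_j)$ of the heat equation. Here $T'=T$, and adjoints are taken with respect to $P$. For smooth $\theta_0$ and reaction-diffusion equations, a comparison of this kind underlies the Fredholm argument in \cite[Section 3.4]{N24}.

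\begin{lemma}\label{l:info}
For $-1\le s\le\beta-1$, the operator $J-J_0$ is bounded from $\Hd^s$ to $\Hd^{s+3}$.
\end{lemma}

\begin{proof}
We have $J-J_0=S^*(R^*R-\mathrm{Id})S$ and
$$R^*R-\mathrm{Id}=V^\top\D^*R^*R+\D VR .$$
By Lemma \ref{l:gain}, the last operator maps $\HH^{s+1}$ to $\HH^{s+2}$. Compose it with $S:\Hd^s\to\HH^{s+1}$ and $S^*:\HH^{s+2}\to\Hd^{s+3}$.
\end{proof}

\subsection{Smoothing at positive times}

\begin{lemma}\label{l:smooth}
The operator $\I$ extends to a bounded linear map from $\Hd^{-\beta-2}$ to $\CC$.
\end{lemma}

\begin{proof}
Take $T'=\bar T$. Let $\phi$ be a finite linear combination of the $e_j$, and let $U=\I\phi=RS\phi$, which is continuous. By (\ref{maxreg}) and Lemma \ref{l:gain}, $\|U\|_{\HH^{-\beta-1}}\lesssim\|\phi\|_{-\beta-2}$. By (\ref{weight}),
$$t^nU=\D V(t^nU)+n\D_0(t^{n-1}U).$$
Hence $\|t^nU\|_{\HH^{r+1}}\lesssim\|t^{n-1}U\|_{\HH^r}$ for $-\beta-1\le r\le\beta$. After finitely many steps we obtain $\|t^nU\|_{\HH^\beta}\lesssim\|\phi\|_{-\beta-2}$ for some $n$. Use the identity once more, now with (\ref{mult}) and (\ref{maxreg}). Since $\beta>d/2$, this gives
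$$\|t^{n+1}U\|_\infty\lesssim\|t^{n+1}U\|_{\YY^\beta}\lesssim\|\phi\|_{-\beta-2}.$$
Restrict to $t\ge t_{\min}$ and extend by density.
\end{proof}

\end{document}
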